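# A short proof of the Qiu–Tang foliation theorem for cluster complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Tang attached a flow to each point of the cluster complex of a 2-Calabi–Yau category. They proved that it foliates the complex with one source and one sink, that it induces green mutation, and that it is compact or semi-compact in certain Dynkin and Euclidean cases. We derive all three theorems from two short lemmas about a single triangle. The same argument shows that no leaf is a circle and proves their conjecture on Euclidean quivers.

## 1. Definitions and results

Let $\mathcal C$ be a Hom-finite Krull–Schmidt 2-Calabi–Yau triangulated category over an algebraically closed field $k$. This is the setting of [QT]: Serre duality forces Hom-finiteness, and the Krull–Schmidt property is implicit in the definition of the flow.

The *cluster complex* $\Delta$ has the rigid indecomposables as vertices. Its faces are the finite sets of vertices with rigid direct sum, including the empty set. We identify a face with its direct sum and write $A\subseteq\sigma$ for $A\in\operatorname{add}\sigma$.

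For a real linear combination $q$ of vertices, let $|q|$ be the sum of its coefficients. The points of $\Delta$ are the vectors $p\ge0$ with $|p|=1$ whose support is a face, and $\Delta$ has the weak topology. For $q\ge0$ put $\bar q=q/|q|$, with $\bar0=0$. We apply this notation to a rigid object through its vector of multiplicities.

Fix a point $x=\sum c_iX_i$ with all $c_i>0$. Put $X=\bigoplus X_i$ and $x[1]=\sum c_iX_i[1]$. The *downward triangles* of a face $\sigma$ are the triangles
$$X_i\xrightarrow{g_i}W_i\xrightarrow{h_i}U_i\xrightarrow{f_i}X_i[1]$$
in which $f_i$ is a minimal right $\operatorname{add}\sigma$-approximation. In the *upward triangles*, $g_i$ is instead a minimal left $\operatorname{add}\sigma$-approximation. For a point $p$ with support $\sigma$, use the downward triangles to define
$$d_\sigma=\sum_i c_i\,(\overline{W_i}-\overline{U_i}),\qquad \operatorname{Evo}^\downarrow(p)=d_\sigma-|d_\sigma|\,p. \tag{1}$$
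(The $W_i$ are rigid by Lemma 1.) The field $\operatorname{Evo}^\uparrow$ is the negative of the same expression formed from the upward triangles.

The coefficient of $c_i$ in $\operatorname{Evo}^\downarrow(p)$ is $X_i-p$ if $U_i=0$, is $p-X_i[1]$ if $W_i=0$, and is $\overline{W_i}-\overline{U_i}$ otherwise. So (1) is exactly the evolution flow of [QT]. This way of writing it also appears in [QT2].

**Theorem A (foliation).** *Each of the two fields vanishes exactly at $x$ and $x[1]$. We have $\operatorname{Evo}^\downarrow(p)=x-p$ near $x$ and $\operatorname{Evo}^\downarrow(p)=p-x[1]$ near $x[1]$. There is a family of oriented polygonal curves, called leaves, with the following properties.*

1. *Every point $p\ne x,x[1]$ lies on exactly one leaf. This leaf runs forward from $p$ in the direction $\operatorname{Evo}^\downarrow(p)$ and backward in the direction $\operatorname{Evo}^\uparrow(p)$.*
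2. *A leaf can contain $x[1]$ only as its initial point and $x$ only as its terminal point. It has no other endpoints.*
3. *Each leaf is a closed subset of $\Delta$ homeomorphic to an interval. In particular, no leaf is a circle.*

**Theorem B (green mutation).** *Let $\mathcal C$ be the cluster category of a Jacobi-finite non-degenerate quiver with potential, and let $X$ be a cluster. Then the leaves cross every wall between two clusters in the direction of green mutation with respect to $X[1]$.*

The foliation is *compact* if every leaf has two endpoints, and *semi-compact* if every leaf has at least one.

**Theorem C (compactness).** *Let $\mathcal C=\mathcal C(Q)$ and let $x$ be any point of $\Delta$.*

1. *If $Q$ is Dynkin, the foliation is compact.*
2. *If $Q$ is Euclidean, the foliation is semi-compact. It is compact if and only if $X$ is regular.*

### Previous work

Theorem A without the exclusion of circles is [QT, Theorem 1.2], and Theorem B is [QT, Theorem 1.3]. When $x$ is a vertex, [QT, Theorem 1.4] gives compactness in Dynkin type, compactness for regular simple $X$, and semi-compactness for non-regular $X$ in type $\widetilde A$. That paper also shows that a non-regular vertex gives a non-compact foliation in Euclidean type.

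The foliation is constructed there by dividing the $X_i$ into three classes, proving four Ext-vanishing statements relating their triangles, and treating parallel and radial flows separately. The green mutation theorem uses two tropical dualities and sign-coherence. The compactness results use a trace invariant, the annulus model, and three separate inductions on intervals in Auslander–Reiten quivers.

The sequel [QT2] constructs the foliation for skew-symmetrizable cluster algebras with a green-to-red sequence, a setting we do not treat. It proves acyclicity and finite-type compactness there. It relies on sign-coherence, the Bongartz completions of Cao–Gyoda–Yurikusa, and Cao's dominant sets.

### What is new

Our proof has three ingredients.

* We add the triangles together before reasoning about them. One factorization then gives all the Ext-vanishing and all the signs (Lemma 1).
* We work in the cones over the faces. Every local leaf is then the projection of a line parallel to $d_\sigma$.
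* One monotonicity statement (Lemma 2) replaces the traces, interval inductions, annulus model and dominant sets.

The proof of Theorem A uses no results of cluster theory. Theorems A and C include [QT, Conjectures 1.7 and 1.8]. To my knowledge, Theorem C(2) is new outside the cases listed above. Section 7 recovers the two applications in [QT] without Calabi–Yau reduction.

Lemma 1 is a form of Bongartz's completion argument, and versions of it are well known; see [DK, §2], [ZZ] and [CWZ]. We prove it in full.

**Duality.** Replacing $(\mathcal C,x)$ by $(\mathcal C^{\mathrm{op}},x[1])$ exchanges downward with upward, $W_i$ with $U_i$, and $x$ with $x[1]$. The word "dually" always refers to this symmetry.

## 2. The approximation lemma

Let
$$X\xrightarrow{g}W\xrightarrow{h}U\xrightarrow{f}X[1] \tag{2}$$
be the direct sum of the downward triangles of a face $\sigma$.

In any such triangle, $f$ is right minimal if and only if $h$ lies in the radical of $\mathcal C$, if and only if $g$ is left minimal. Indeed, the endomorphisms $e$ with $fe=f$ are the maps $1-hs$, and those with $eg=g$ are the maps $1-sh$, where $s\colon U\to W$. Hence $h=\bigoplus h_i$ is radical, and $f$ is a minimal right $\operatorname{add}\sigma$-approximation.

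**Lemma 1.**

(a) *The object $\sigma\oplus W$ is rigid. So adding the vertices of $W$ to $\sigma$ gives a face $\sigma^+$.*

(b) *$W$ and $U$ have no common indecomposable summand.*

(c) *Let $\rho\subseteq\sigma^+$. If $U\subseteq\rho$, the downward triangles of $\sigma$ are the downward triangles of $\rho$. If $W\subseteq\rho$, they are the upward triangles of $\rho$.*

*Proof.* Every map $b\colon W\to X[1]$ has the form
$$b=feh\qquad\text{with } e\in\operatorname{End}U. \tag{3}$$
Indeed, $bg=0$ because $X$ is rigid, so $b=b'h$, and $b'$ factors through the approximation $f$.

(a) Consider the exact sequence
$$\operatorname{Hom}(A,U)\to\operatorname{Hom}(A,X[1])\to\operatorname{Ext}^1(A,W)\to\operatorname{Ext}^1(A,U).$$
For $A=\sigma$, the first map is onto and the last term is zero. Thus $\operatorname{Ext}^1(\sigma,W)=0$, and so $\operatorname{Ext}^1(W,\sigma)=0$. For $A=W$, the first map is onto by (3), and the last term is now known to be zero. Thus $\operatorname{Ext}^1(W,W)=0$.

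(b) Given $a\colon W\to U$, write $fa=feh$. Then $a=eh+he'$ for some $e'$. So every map $W\to U$ is radical.

(c) Since $\operatorname{Ext}^1(\rho,W)=0$, every map $\rho\to X_i[1]$ factors through $f_i$. Since $\operatorname{Ext}^1(U,\rho)=0$, every map $X_i\to\rho$ factors through $g_i$. Both $f_i$ and $g_i$ are minimal because $h_i$ is radical. ∎

By (b), **$d_\sigma$ is positive exactly on the vertices of $W$ and negative exactly on those of $U$.** In particular $d_\sigma\neq0$.

Dually, adding to $\sigma$ the vertices of the third terms of its upward triangles gives a face $\sigma^-$. Call $\sigma$ *full* if its downward and upward triangles agree. By (c) and its dual,
$$\sigma\text{ is full}\iff\sigma^+=\sigma\iff\sigma^-=\sigma .$$
For any $\sigma$, the face $\sigma^+$ is full and carries the downward triangles of $\sigma$, while $\sigma^-$ is full and carries the upward ones.

## 3. The foliation

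We prove Theorem A except for part (3).

**Zeros.** Let $p$ have support $\sigma$. If $X\subseteq\sigma$, then $U=0$ and $\operatorname{Evo}^\downarrow(p)=x-p$. If $X[1]\subseteq\sigma$, then $W=0$ and $\operatorname{Evo}^\downarrow(p)=p-x[1]$. In both cases $\sigma$ is full.

Conversely, if $\operatorname{Evo}^\downarrow(p)=0$, then $d_\sigma$ is a multiple of $p$ and so has only one sign. Thus either $U=0$ and $p=d_\sigma=x$, or $W=0$ and $p=-d_\sigma=x[1]$. The argument for $\operatorname{Evo}^\uparrow$ is dual.

**Segments.** Let $\sigma$ be full and put $d=d_\sigma$. Take a line parallel to $d$, other than $\mathbb Rd$, that meets the open cone over $\sigma$. Project the intersection to $\Delta$ by $q\mapsto\bar q$. We call the resulting open straight interval a *segment*, and orient it by $d$.

The segments in $\sigma$ partition its interior, with $x$ and $x[1]$ removed. They follow the field $\operatorname{Evo}^\downarrow=-\operatorname{Evo}^\uparrow$, because
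$$\frac{\partial}{\partial t}\Big|_{t=0}\overline{p+td}=d-|d|\,p. \tag{4}$$

**Heads and tails.** Consider the head, that is, the forward endpoint, of a segment in $\sigma$. If $U=0$, then $d=x$. The line stays in the cone for all later time, and the head is $x$.

If $U\ne0$, the line leaves the cone at a nonzero vector. So the support $\rho$ of the head $p$ is obtained from $\sigma$ by deleting a nonempty set of vertices of $U$. Then $W\subseteq\rho$, so Lemma 1(c) shows that the triangles of $\sigma$ are the upward triangles of $\rho$. Hence $\rho^-=\sigma$ and $\rho$ is not full. By (4), the segment runs backward from $p$ in the direction $\operatorname{Evo}^\uparrow(p)$. In particular, $p$ determines the segment.

Conversely, let $p$ have non-full support $\rho$, and put $d=d_{\rho^-}$. The vector $d$ is negative on $\rho^-\setminus\rho$. So $p-td$ lies in the open cone over $\rho^-$ for small $t>0$, and $p\notin\mathbb Rd$. Thus $p$ is the head of a segment.

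Together with the dual argument, this shows:

> Every point with non-full support is the head of exactly one segment and the tail of exactly one segment. The only other possible head is $x$, and the only other possible tail is $x[1]$.

Join the segments head to tail at the points with non-full support. The maximal chains are the leaves, and they satisfy parts (1) and (2) of Theorem A. ∎

## 4. The monotonicity lemma

Say that a face is *downstream* of $\sigma$ if it is obtained from $\sigma$ by finitely many steps, each of which passes to a subface or replaces a face $\rho$ by $\rho^+$. By Section 3, the support of a point on a leaf is downstream of the support of every earlier point other than $x[1]$.

A map $a$ is a *ghost* if $\operatorname{Hom}(X,a)=0$. Since $X$ is rigid, every map into $X[1]$ is a ghost.

**Lemma 2.** *Let $\sigma'$ be downstream of $\sigma$, and let $Z\subseteq\sigma'$. Then every ghost $Z\to M$ factors through a ghost $S\to M$ with $S\subseteq\sigma$.*

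*Proof.* The assertion is transitive, is trivial for subfaces, and passes to finite sums and summands of objects $Z$. So it suffices to take $\sigma'=\sigma^+$ and $Z=W$.

A ghost $a\colon W\to M$ satisfies $ag=0$, so $a=a'h$ with $a'\colon U\to M$. Every map $X\to U$ factors through $h$, because $X$ is rigid. Hence $a'$ is a ghost. ∎

**Corollary 3 (no return).** *If $\rho\subseteq\sigma$ omits a vertex of $U$, then $\sigma$ is not downstream of $\rho$. Hence a leaf has at most one segment in the interior of each face.*

*Proof.* Otherwise the ghost $f$ factors as $U\to S\to X[1]$ with $S\subseteq\rho$. The second map factors back through $f$. By minimality of $f$, the object $U$ is a summand of $S$, a contradiction. ∎

So no leaf is a circle, and each leaf has a continuous injective parametrization by an interval.

Apart from its first and last segments, a leaf can meet a closed simplex $\sigma$ only along the closures of segments in the finitely many faces $\rho^\pm$ with $\rho\subseteq\sigma$. Thus each closed simplex has compact preimage, and the parametrization is a closed embedding. This completes the proof of Theorem A.

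If $\Delta$ is finite, Corollary 3 shows that each leaf has finitely many segments, and therefore two endpoints. This proves Theorem C(1).

## 5. Green mutation

We recall the definition used in [QT, §5], with standard facts on silting objects [AI, §2]. The category $\mathcal C$ is a quotient of $\operatorname{per}\Gamma$, where $\Gamma$ is the Ginzburg algebra. Fix a silting lift $\tilde X$ of the cluster $X$. A cluster $\sigma$ is lifted to a silting object $\tilde\sigma$ lying between $\tilde X$ and $\tilde X[1]$. Equivalently, there are triangles
$$\tilde X_i\to\tilde W_i\to\tilde U_i\to\tilde X_i[1]\qquad\text{with }\tilde W_i,\tilde U_i\in\operatorname{add}\tilde\sigma. \tag{5}$$

The indecomposable summands of a silting object form a basis of $K_0(\operatorname{per}\Gamma)$, and the simples of the associated heart form the dual basis. For $v\in\sigma$, the *$c$-vector* $\mathbf c_v$ is the coordinate vector of the basis element dual to $\tilde v$, in the basis dual to the $\tilde X_i[1]$. In particular $\mathbf c_v\neq0$. Mutation at $v$ is *green* if $\mathbf c_v\ge0$ and *red* if $\mathbf c_v\le0$.

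*Proof of Theorem B.* By definition, the $i$-th entry of $\mathbf c_v$ is the coefficient of $[\tilde v]$ in $[\tilde X_i[1]]=[\tilde U_i]-[\tilde W_i]$.

In the image of (5) in $\mathcal C$, the last map is a right $\operatorname{add}\sigma$-approximation, because $\sigma$ is rigid. So this image differs from the downward triangle only by a common summand of the two middle terms. Therefore
$$(\mathbf c_v)_i=(\text{multiplicity of }v\text{ in }U_i)-(\text{multiplicity of }v\text{ in }W_i).$$
Since $\mathbf c_v\ne0$, Lemma 1(b) shows that $v$ lies in exactly one of $U$ and $W$. It is green in the first case and red in the second.

The cluster $\sigma$ is full, being maximal. Let $\rho=\sigma\setminus\{v\}$. If $v\subseteq U$, then $\rho^-=\sigma$ by Lemma 1(c). So $\rho$ is not full, and $\rho^+$ is a cluster containing $\rho$. It differs from $\sigma$ by Corollary 3. Hence all leaves through the interior of $\rho$ pass from $\sigma$ to $\mu_v\sigma$. Dually, if $v\subseteq W$, they pass from $\mu_v\sigma$ to $\sigma$. ∎

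## 6. Euclidean quivers

Let $Q$ be Euclidean. Write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$ in $\mathcal C=D^b(kQ)/F$, where $F=\tau^{-1}[1]$. We use the standard description of this category [BMRRT, R].

The vertices of $\Delta$ are finitely many regular modules, permuted by $[1]\cong\tau$, and the pairwise distinct objects $P_j[m]$. Here $P_j$ is indecomposable projective and $m\in\mathbb Z$. Call $m$ the *level*. The vertices of level $\le0$ are the preprojective modules, and all vertices except those of level $1$ are modules. There is an equivalence $\mathcal C(Q)^{\mathrm{op}}\simeq\mathcal C(Q^{\mathrm{op}})$ taking level $m$ to level $1-m$.

We need two elementary facts.

**(E1)** *If $R$ is a regular vertex, then $\hom(R,Z)$ and $\hom(Z,R)$ are bounded as $Z$ ranges over all vertices.*

Indeed, $R[r]\cong R$ for some $r>0$, and the vertices form finitely many orbits under $[r]$.

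**(E2)** *If $Y$ is a non-regular vertex, then any set of vertices on which $\operatorname{ext}(-,Y)$ is bounded is finite.*

Indeed, after a shift $Y=P_j[1]$, and then $\operatorname{ext}(Z,Y)=\dim Z_j$ for a module $Z$. Rigid indecomposable modules are determined by their dimension vectors, which are real roots. These form finitely many classes modulo the null root, whose coordinates are all positive.

By (E2) and shift invariance, the levels in any one face differ by at most a constant $N$.

**Lemma 4.** *Only finitely many vertices are downstream of $\sigma$ in each of these cases:*

(a) *$X$ is regular, and $\sigma$ has a non-regular vertex $Y$;*

(b) *$X$ has a projective vertex $P$, and $\sigma$ has no vertex of positive level.*

*Proof.* Let $Z$ be a vertex downstream of $\sigma$.

(a) By Lemma 2, a ghost $Z\to Y[1]$ factors through $\operatorname{add}\sigma$, and is therefore zero. So the map $a\mapsto\operatorname{Hom}(X,a)$ is injective on $\operatorname{Hom}(Z,Y[1])$. This gives
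$$\operatorname{ext}(Z,Y)\le\hom(X,Z)\cdot\operatorname{ext}(X,Y).$$
Now apply (E1) and (E2).

(b) Discarding the finitely many vertices of level $1$, we may assume that $Z$ is a module. Every map $Z\to P[1]$ is a ghost. By Lemma 2, composition gives a surjection
$$\operatorname{Hom}_{\mathcal C}(\sigma,P[1])\otimes\operatorname{Hom}_{\mathcal C}(Z,\sigma)\to\operatorname{Hom}_{\mathcal C}(Z,P[1]).$$
Composition respects the grading $\operatorname{Hom}_{\mathcal C}(A,B)=\bigoplus_i\operatorname{Hom}_{D^b(kQ)}(A,F^iB)$.

For $i\neq0$, the object $F^i(P[1])$ has the form $M[s]$, with $M$ a module and $s\notin\{0,1\}$. So $\operatorname{Hom}_{\mathcal C}(A,P[1])$ is concentrated in degree $0$ for every module $A$. Taking degree $0$ in the surjection gives
$$\operatorname{ext}(Z,P)\le\operatorname{ext}(\sigma,P)\cdot\dim\operatorname{Hom}_{kQ}(Z,\sigma).$$
The right side is bounded. For the regular summands of $\sigma$ this follows from (E1). Each other summand is preprojective, and so receives nonzero module maps from only finitely many indecomposables. Now apply (E2). ∎

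By Corollary 3, a leaf through the interior of a face $\sigma$ as in Lemma 4 has only finitely many further segments, and so ends at $x$.

*Proof of Theorem C(2).* Suppose first that $X$ is regular. A leaf with infinitely many segments in the forward direction visits infinitely many faces. One of them has a non-regular vertex, which contradicts Lemma 4(a). The backward direction is dual. So the foliation is compact.

Now suppose that $X$ is not regular. After a shift, it has a projective vertex $P$. By Lemma 4(b), a leaf ends at $x$ if it visits a face with no level $\ge1$. Dually, it starts at $x[1]$ if it visits a face with no level $\le0$. Every remaining face has all its levels in $[1-N,N]$, so there are only finitely many of them. A leaf that visits only those has two endpoints by Corollary 3. So the foliation is semi-compact.

It remains to show that it is not compact. Suppose a leaf starts at $x[1]$ and passes through a preprojective vertex $Y$. The support of $x[1]$ contains $P[1]$, which has level $1$. Let $\rho$ be the first support along the leaf with no vertex of positive level. Consecutive supports are nested, so $\rho$ is a subface of its predecessor. Its levels therefore lie in $[1-N,0]$.

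There are finitely many such $\rho$, and $Y$ is downstream of $\rho$. By Lemma 4(b) there are finitely many such $Y$. So all but finitely many preprojective vertices lie on leaves that do not start at $x[1]$. ∎

## 7. The two applications

The following are [QT, Corollaries 1.5 and 1.6]. For other proofs, see [DIJ, §5] in finite type and [YZ, Appendix A] for Euclidean contractibility. Our arguments are a discrete Morse matching and Newman's diamond argument.

**Corollary 5.** *Let $Q$ have $n$ vertices. Then $\Delta\simeq S^{n-1}$ if $Q$ is Dynkin, and $\Delta$ is contractible if $Q$ is Euclidean.*

*Proof.* Let $K$ be a nonempty finite subcomplex that is closed under $\sigma\mapsto\sigma^+$ and does not contain the face $X[1]$. We first show, by induction on its size, that $K$ is contractible.

Let $I_\sigma$ be the class of maps into $X[1]$ that factor through $\operatorname{add}\sigma$, or equivalently through $f$. It grows with $\sigma$, and by minimality it determines the triangle (2). Choose $I$ maximal among the $I_\sigma$ with $\sigma\in K$, and put $\mathcal S=\{\sigma\in K: I_\sigma=I\}$. This set is closed under passing to larger faces of $K$.

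The faces in $\mathcal S$ share one triangle, and $W\neq0$ because $X[1]$ is not a face of $K$. Fix a vertex $w$ of $W$. By Lemma 1, $\mathcal S$ is closed under adding and deleting $w$.

If $U=0$, then $\mathcal S=K$, and $K$ is a cone with apex $w$. Otherwise $\mathcal S$ splits into pairs of nonempty faces $(\rho,\rho\cup\{w\})$. Removing these pairs in order of decreasing dimension is a sequence of elementary collapses. The remaining complex is closed under $\sigma\mapsto\sigma^+$, because $I_{\sigma^+}=I_\sigma$. This completes the induction.

Note also that $X[1]\subseteq\sigma^+$ forces $X[1]=U\subseteq\sigma$.

For Dynkin $Q$, let $X$ be a cluster and let $K$ consist of all faces other than $X[1]$. Then $K$ is contractible, so $\Delta\simeq\Delta/K\cong S^{n-1}$.

For Euclidean $Q$, take $X=kQ$. Shift a given finite subcomplex so that it has no vertex of positive level. By Lemma 4(b), the faces downstream of its faces form a finite complex $K$ as above. So every finite subcomplex lies in a contractible one, and $\Delta$ is contractible by Whitehead's theorem. ∎

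**Corollary 6.** *For Dynkin or Euclidean $Q$, the fundamental group of the cluster exchange graph is generated by squares and pentagons.*

*Proof.* We use the standard rank-two fact that the clusters containing a face with $n-2$ vertices form a 2-regular graph whose cycles have length 4 or 5 ([FZ, §§6–7], [CK]).

Take $X=kQ$ and orient the exchange graph as in Theorem B. Fix a loop, and in the Euclidean case shift it so that it has no vertex of positive level. The clusters downstream of its clusters span a finite graph $G$, which contains every edge directed out of one of them. By Corollary 3, $G$ has no oriented cycle. A sink has $U=0$, so $X$ is the only sink.

Suppose two edges leave $\sigma$, by mutation at $u$ and $u'$, and put $\rho=\sigma\setminus\{u,u'\}$. Prolong each edge to a maximal oriented path among the clusters containing $\rho$. At the last cluster of either path, $U\subseteq\rho$ and the two remaining vertices lie in $W$. By Lemma 1(c), this cluster is $\rho^+$. So the two paths form a square or a pentagon.

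Induction on the length of a longest oriented path from $\sigma$ now shows that all oriented paths from $\sigma$ to $X$ are homotopic modulo squares and pentagons. Hence every loop in $G$ is trivial modulo squares and pentagons. ∎
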